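# Approximating Max-ATSP by Two-Coloring Thin Multigraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time 0.731 approximation for Max-ATSP with arbitrary non-negative weights. The best previous ratio with a complete proof that we know of is 7/10. For any fixed number of objective functions, we give a randomized 3/4 − ε approximation on instances where any two opposite edges have the same weight vector unless one of them has weight zero. We do not reach 3/4 for general instances.

## 1 Maximum Asymmetric Traveling Salesman Problem

### 1.1 Traveling Salesman Problem

An instance of Max-ATSP is a complete directed graph $G=(V,E)$ on $n$ vertices with weights $w:E\to\mathbb N$. We look for a Hamiltonian cycle, or *tour*, of maximum weight OPT. Max-STSP is the undirected version. For $e=(u,v)$, we write $\bar e=(v,u)$. A *path collection* is the edge set of a family of vertex-disjoint directed paths. Every path collection extends to a tour, so it suffices to find a heavy one.

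A series of algorithms based on cycle covers [8, 1, 9] led to the ratio 2/3 of Kaplan et al. [6]. Paluch, Elbassioni, and van Zuylen [14] obtained the same ratio with half-edges, and Paluch [13] improved it to 7/10. The ratio 3/4 is known for weights zero and one [2, 12]. Paluch also announced 3/4 for general weights, but notes in [13] that a fully detailed version would be significantly longer. We know of no complete proof.

We use the following result on the undirected problem.

**Fact A** (Dudycz et al. [4]). *Max-STSP has a deterministic polynomial-time 4/5 approximation.*

### 1.2 Multi-Criteria Optimization

With $k$ criteria, the weights are vectors $w=(w_1,\dots,w_k):E\to\mathbb N^k$, and inequalities are read in every component. A set $\mathcal P$ of solutions is an *$\alpha$ approximate Pareto curve* if every solution $O$ has some $H\in\mathcal P$ with $w(H)\ge\alpha w(O)$. A randomized $\alpha$ approximation finds such a set with probability at least 1/2. Throughout, $k$ is a constant.

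Bläser, Manthey, and Putz [3] gave the first approximation for $k$-criteria Max-ATSP, with ratio $\frac1{k+1}-\varepsilon$. Manthey [10] improved it to $\frac12-\varepsilon$, and Glaßer et al. [5] to $\frac12$. These algorithms break the cycles of a cycle cover, which can cost half of the weight. Like them, we rely on the following result.

**Fact B** (Papadimitriou and Yannakakis [15]; see also [10]). *For $k$-criteria maximum-weight matching in general graphs, a $1-\varepsilon$ approximate Pareto curve can be computed in randomized polynomial time.*

### 1.3 New Results

**Theorem 1.** *Max-ATSP has a deterministic polynomial-time $0.731$ approximation.*

Call an instance *plain* if every edge $e$ satisfies $w(e)=w(\bar e)$, $w(e)=0$, or $w(\bar e)=0$. Examples are all instances whose edges of non-zero weight form an oriented graph, all symmetric instances, and all single-criterion instances with weights zero and one.

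**Theorem 2.** *For all fixed $k$ and $\varepsilon>0$, plain $k$-criteria Max-ATSP has a randomized polynomial-time $\frac34-\varepsilon$ approximation.*

## 2 Outline and Idea

A cycle cover and a matching together have about 3/2 times the weight of an optimal tour. If their union splits into two path collections, one of these gives a ratio of 3/4. This plan is due to Kosaraju, Park, and Stein [8]. Their path coloring lemma, proved in [1, 9], gives the split when the union has no cycles of length two.

We show in Section 3 that only one kind of 2-cycle, which we call a *trap*, can prevent the split. We also show that the split can be balanced for all objectives at once.

A trap can be repaired by reversing or deleting one edge. In plain instances this costs nothing, which gives Theorem 2. For Theorem 1, we must pay for the repairs:

- **Traps that contain a matching edge** are avoided by letting the cycle cover reverse that edge. The gains and losses from reversals form an antisymmetric bilinear form, and they cancel.
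- **Other traps** are made rare by local search.
- **The remaining loss** occurs only where both directions of an edge carry weight. There, Fact A does well.

The first two steps use an estimate $x$ of the optimal tour. We improve this estimate until the algorithm succeeds.

## 3 Decompositions

A directed multigraph without loops is *thin* if every vertex has indegree at most two, outdegree at most two, and total degree at most three. An edge $(u,v)$ is a *trap* if $(v,u)$ is also present, $u$ has outdegree two, and $v$ has indegree two. Two edges *conflict* if they have the same tail or the same head. A coloring of the edges with two colors is *valid* if both color classes are path collections.

### 3.1 Existence of Decompositions

**Lemma 3.** *Every thin multigraph $Z$ without traps has a valid coloring, and one can be found in polynomial time.*

*Proof.* A *terminal* is a vertex with indegree or outdegree zero. A *merge* has indegree two and outdegree one. A *fork* has indegree one and outdegree two. Thus, a trap amounts to a 2-cycle between a merge and a fork.

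Any other vertex has indegree and outdegree one. We turn it into a merge or a fork by adding a dummy edge to or from a new terminal. Such a vertex lies on at most one 2-cycle, so we can give both vertices of that cycle the same type. This creates no trap.

We now simplify the graph with two reductions.

*Reduction 1.* Let $g=(a,a')$ join two merges. Let $r$ be the other edge entering $a'$, and let $s$ be the edge leaving $a'$. Delete $a'$ and $g$, and replace $r$ and $s$ by a single edge $m$ from the tail of $r$ to the head of $s$. The vertex $a$ becomes a terminal.

Given a valid coloring of the result, give $r$ and $s$ the color of $m$, and give $g$ the other color. No two conflicting edges get the same color. A monochromatic cycle cannot use $g$, since $s$ has the other color. So it would yield a monochromatic cycle in the reduced graph. Hence the coloring is valid.

*Reduction 2.* A *diamond* consists of a fork $\beta$, three merges $\alpha,\alpha',\gamma$, and the edges
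$$(\beta,\alpha),\ (\beta,\alpha'),\ (\alpha,\gamma),\ (\alpha',\gamma),\ (\gamma,\beta).$$
No edge leaves a diamond. Let $q$ be the other edge entering $\alpha$. Delete $\alpha,\beta,\gamma$, and replace $q$ and the five edges by one edge $m$ from the tail of $q$ to $\alpha'$. We identify the head end of $m$ with that of $(\beta,\alpha')$. The vertex $\alpha'$ becomes a terminal, so no trap arises.

Given a valid coloring of the result, give $q$, $(\beta,\alpha')$, $(\alpha,\gamma)$, $(\gamma,\beta)$ the color of $m$. Give $(\beta,\alpha)$ and $(\alpha',\gamma)$ the other color. Conflicting edges differ, and both cycles of the diamond have both colors. Hence the coloring is valid.

Reversing all edges gives the corresponding reductions for forks.

We claim that, as long as an edge joins two merges or two forks, some reduction applies that creates neither a loop nor a trap. Suppose first that there is a 2-cycle. Its vertices have the same type, say both are merges. Apply Reduction 1 to one of its edges. Then $m$ ends in the terminal $a$ and lies on no cycle.

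Now suppose that there is no 2-cycle, and that some edge joins two merges. Reduction 1 creates no loop. If it creates a trap, then $r$ and $s$ lie on a triangle with one fork and two merges. Write this triangle as $\beta\to\alpha\to\gamma\to\beta$, where $\beta$ is the fork. Try Reduction 1 on $(\alpha,\gamma)$ instead. The new edge is $(\alpha',\beta)$, where $\alpha'\neq\alpha$ is the other predecessor of $\gamma$. This creates a trap only if $\alpha'$ is a merge and $(\beta,\alpha')$ is an edge. In that case, we have a diamond and apply Reduction 2. This proves the claim.

Every reduction decreases the number of non-terminals. When none is left to apply, merges and forks alternate along every cycle, and there is no 2-cycle. Call an edge from a merge to a fork *free*. Free edges conflict with no edge, and every cycle contains at least two of them. We color in two stages.

*Stage 1.* Color the non-free edges such that conflicting edges differ. This is possible because the conflicts form paths and even cycles: common heads and common tails alternate along them.

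*Stage 2.* For each color, consider the edges of that color together with all free edges. This graph has indegree and outdegree at most one, so its cycles are disjoint. From each cycle, pick two free edges and require that they get different colors. A free edge takes part in at most one requirement per color. So the requirements also form paths and even cycles, and we can satisfy all of them.

No cycle is monochromatic, so the coloring is valid. We lift it to $Z$. ∎

### 3.2 Balanced Decompositions

With several objectives, one color class might carry all of the first objective and the other class all of the second. The next lemma rules this out if all edges are light.

**Lemma 4.** *Let $0<\varepsilon\le1$ and $\eta=\varepsilon^3/(288k^2)$. Let $Z$ be thin and without traps, with non-negative rational weights. Assume that $w_i(Z)\le2$ for all $i$ and $\sum_iw_i(e)\le\eta$ for all $e$. Then we can find, in polynomial time, a path collection $P\subseteq Z$ with $w_i(P)\ge w_i(Z)/2-\varepsilon$ for all $i$.*

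*Proof.* We follow the proof of Lemma 3, with dummy edges of weight zero. Every edge of the current graph stands for a set of original edges, whose colors it determines. Its *load* is the total weight of this set, summed over all objectives. The total load is at most $2k$. Let $\theta=\varepsilon^2/(12k)$, so that $\eta\le\theta$.

To *cut* an edge means to detach both of its ends and attach them to new terminals. Each end of a current edge is an end of an original edge or of a dummy edge. The arguments for the two reductions remain correct if ends at surviving vertices are detached both before and after the reduction. Hence a valid coloring of the final graph lifts to a valid coloring of $Z$ minus at most two edges per cut.

We cut in three situations.

1. Whenever a reduction produces an edge of load more than $\theta$, we cut that edge. We add dummy edges at its former endpoints to preserve their types. The cut edge has load at most $6\theta$ and is never touched again.
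2. In Stage 1, we walk along every path or cycle of conflicts among the uncut edges. Whenever the load accumulated since the last cut exceeds $\theta$, we cut the current edge.
3. In Stage 2, we do the same for the paths and cycles of requirements. Cutting a free edge destroys the cycles through it, so its requirements can be dropped.

Each situation causes at most $2k/\theta$ cuts. The edges deleted from $Z$ therefore have total load at most $12k\eta/\theta=\varepsilon/2$.

In both stages, the edges now fall into pieces of load at most $6\theta$, where a cut edge is a piece by itself. Each piece can be colored in two complementary ways, independently of the other pieces of its stage. The two ways change the weight difference between the color classes by $d$ and $-d$ for some $d\in\mathbb R^k$. Here $\|d\|_2$ is at most the load of the piece.

We color the pieces one by one, Stage 1 first. We always choose the sign whose inner product with the current difference is at most zero. The squared length of the final difference is then at most
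$$\sum\|d\|_2^2\le 6\theta\cdot2k=\varepsilon^2 .$$
So, before the deletions, either color class has weight at least $w_i(Z)/2-\varepsilon/2$ for every $i$. The deletions cost at most another $\varepsilon/2$. ∎

## 4 Approximation Algorithms

### 4.1 Thin Multigraphs from Matchings

Let $N\subseteq E$ be a *matching*, that is, a set of vertex-disjoint directed edges. We define an undirected graph $G_N$, using a variant of the half-edge gadgets of [14, 12]. Every edge of $G_N$ stands for an edge of $G$ and has the same weight.

- Every $v\in V$ has two copies $v^+$ and $v^-$.
- If neither $(u,v)$ nor $(v,u)$ is in $N$, there is a *link* $u^+v^-$, which stands for $(u,v)$.
- Every $e\in N$ with endpoints $u$ and $v$ has two *gadget vertices* $e_u$ and $e_v$. The *middle edge* $e_ue_v$ stands for $e$. The edges $e_uu^+$ and $e_vv^-$ stand for $(u,v)$. The edges $e_uu^-$ and $e_vv^+$ stand for $(v,u)$.

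For a matching $M$ of $G_N$, let $Z(M)$ be the multigraph of the edges for which $M$ stands. At a vertex $v$, it has at most one outgoing edge via $v^+$ and at most one incoming edge via $v^-$. It has at most one further edge, via $e_u$, where $e\in N$ joins $v$ and $u$. Thus $Z(M)$ is thin. Moreover, it has at most two edges between any two vertices.

A trap $(u,v)$ in $Z(M)$ can be *repaired* in two ways: we delete $(v,u)$, or we replace $(u,v)$ by a second copy of $(v,u)$. Either way, the graph remains thin. No new trap arises, since $u$ and $v$ lie on no other 2-cycle and no other degree changes.

Every path collection $O$ yields a matching $M_O$ of $G_N$ that covers all gadget vertices. We take the links that stand for edges of $O$. For $e\in N$, if $O$ contains $(u,v)\in\{e,\bar e\}$, we take $e_uu^+$ and $e_vv^-$. Otherwise, we take the middle edge. Let $o\in\{0,1\}^E$ be the incidence vector of $O$. Then
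$$w(M_O)=w(O)+\sum_{e\in N}\Bigl(w(e)+o_{\bar e}\bigl(w(\bar e)-w(e)\bigr)\Bigr).\tag{1}$$

### 4.2 Multi-Criteria Max-ATSP

*Proof of Theorem 2.* Fix a tour $O$. We describe guesses, all of which the algorithm tries, that lead to a tour approximating $O$. Guessing heavy edges in this way goes back to Manthey [10].

We ignore the objectives with $w_i(O)=0$. We scale each remaining objective by a guessed power of two such that $\frac12<w_i(O)\le1$. Let $\eta$ be as in Lemma 4, and call $e$ *heavy* if $\sum_iw_i(e)>\eta$.

Let $H_0$ consist of the at most $k/\eta$ heavy edges of $O$ and one arbitrary edge of $O$. Obtain $H_{j+1}$ from $H_j$ by adding all edges of $O$ that touch $H_j$. For some $j\le k/\varepsilon$, we have $\sum_iw_i(H_{j+1}\setminus H_j)\le\varepsilon$. The set $H=H_j$ has constant size, so we can guess it. If $H=O$, we are done. Otherwise, $H$ is a path collection.

Delete the vertices of $H$, and set the weight vector of every remaining heavy edge to zero. The instance is still plain. Let $O'$ consist of the remaining edges of $O$ of non-zero weight. This is a path collection, and
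$$w_i(O')\ge w_i(O)-w_i(H)-\varepsilon .$$

Reverse every second edge on each path of $O'$, keeping its weight. All vertices of the resulting graph are terminals, so its path collections are matchings. By Lemma 4, $O'$ therefore contains a matching of weight at least $w_i(O')/2-\varepsilon$ for all $i$.

Give every pair of vertices the weight of a non-zero direction, if it has one, and apply Fact B. We obtain a matching $N$, directed accordingly, with
$$w_i(N)\ge w_i(O')/2-\tfrac32\varepsilon .$$

If $e\in N$ and $\bar e\in O'$, then both weights are non-zero and hence equal. So (1) gives $w(M_{O'})=w(O')+w(N)$. Applying Fact B to $G_N$, we obtain a matching $M$ with
$$w_i(M)\ge\tfrac32w_i(O')-3\varepsilon .$$

We repair every trap $(u,v)$ of $Z(M)$ without loss. If $w(v,u)=0$, we delete $(v,u)$. Otherwise, $w(v,u)\ge w(u,v)$ because the instance is plain, and we replace $(u,v)$.

Scale down every objective whose total weight exceeds 2 so that it equals 2. Then Lemma 4 yields a path collection $P$ with $w_i(P)\ge\frac34w_i(O')-\frac52\varepsilon$. We extend $P\cup H$ to a tour. Its weight is at least
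$$\tfrac34w_i(O)-\tfrac{13}4\varepsilon\ge\bigl(\tfrac34-7\varepsilon\bigr)w_i(O).$$

There are polynomially many guesses and calls to Fact B. We repeat each call until all of them succeed together with probability at least 1/2. Replacing $\varepsilon$ by $\varepsilon/7$ completes the proof. ∎

### 4.3 Max-ATSP with Arbitrary Weights

Now let $k=1$, and let $W>0$ be the largest edge weight. Note that $W\le\mathrm{OPT}$. Put $t=10^6$. We solve instances with $n<t$ by brute force. Let $O$ be an optimal tour without its lightest edge, and let $o$ be its incidence vector. Then $w(O)\ge(1-1/t)\mathrm{OPT}$.

For every pair $p$ of vertices, name its two edges $e_p$ and $f_p$ such that $a_p:=w(e_p)\le w(f_p)=:b_p$. Let $v_p$ be the head of $f_p$, and let
$$m_p=\min\{a_p,\ b_p-a_p\}.$$
A trap $e_p$ can be repaired without loss. A trap $f_p$ can be repaired at a loss of $m_p$.

Our estimates of $o$ are taken from
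$$X=\{x\in\mathbb R^E: x\ge0,\ x_e+x_{\bar e}\le1\text{ for all }e\}.$$
For $x\in X$, let
$$\lambda_p=\frac1{1+x_{e_p}+x_{f_p}},\qquad c_p=2\lambda_px_{e_p}x_{f_p}.$$

#### 4.3.1 One Round

Given $x\in X$, the procedure ROUND($x$) computes a path collection as follows.

1. Compute a matching $N$ of maximum weight with respect to
$$\omega(e)=w(e)+x_{\bar e}\bigl(w(\bar e)-w(e)\bigr)-\sum_{p:\ v_p=\mathrm{head}(e),\ f_p\ne e}m_pc_p .$$
Let $D$ be the set of pairs $p$ such that an edge of $N$ other than $f_p$ enters $v_p$.

2. For a matching $M$ of $G_N$ and $p\in D$, let $A_p,F_p\in\{0,1\}$ indicate whether $M$ contains the links of $e_p$ and $f_p$. Obtain $\mathrm{val}(M)$ from $w(M)$ by subtracting $b_{\{u,v\}}$ for every uncovered gadget vertex $e_u$, where $e$ joins $u$ and $v$. Define
$$\Phi(M)=\mathrm{val}(M)-\sum_{p\in D}m_p\lambda_p\bigl(A_pF_p+x_{f_p}A_p+x_{e_p}F_p\bigr).$$
Start with the matching $M$ of all middle edges. As long as changing at most $4t+1$ edges yields a matching whose $\Phi$-value is larger by more than $W/(3nt)$, make that change.

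3. In every gadget with exactly one covered gadget vertex, remove the covering edge from $M$. Repair all traps of $Z(M)$ as cheaply as possible, and call the result $Z$. Return the heavier color class given by Lemma 3.

Step 2 is a non-oblivious local search in the sense of [7]. It makes $O(n^2t)$ changes, since $\Phi$ starts at $w(N)\ge0$ and never exceeds $\frac32nW$. So ROUND runs in polynomial time.

**Lemma 5.** *ROUND($x$) also yields an explicit affine function $\Gamma:\mathbb R^E\to\mathbb R$ whose linear coefficients are at most $5W$ in absolute value, such that*
$$w(Z)\ge\Gamma(o)-\frac{5\,\mathrm{OPT}}t\qquad\text{and}\qquad\Gamma(x)=\frac32\,w\cdot x-\frac12\sum_pm_pc_p(1-x_{f_p}).$$

*Proof.* Let $M$, $A_p$, $F_p$ refer to the matching at the end of Step 2.

*The cost of the repairs.* The removals in Step 3 leave weight at least $\mathrm{val}(M)$. Consider the traps that are present afterwards.

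A 2-cycle on the endpoints $u,v$ of some $e\in N$ comes either from $e_uu^+$ and $e_vv^+$, or from $e_uu^-$ and $e_vv^-$. In the first case, $u$ and $v$ both have outdegree one. In the second case, both have indegree one. Neither case is a trap.

So a trap $(u,v)$ comes from two links, which occupy $v^+$ and $v^-$. The second edge entering $v$ then comes from a gadget. Both vertices of that gadget are covered, so it comes from the middle edge. Thus, an edge of $N$ enters $v$. If the trap is $f_p$, this means that $p\in D$. Hence
$$w(Z)\ge\mathrm{val}(M)-\sum_{p\in D}m_pA_pF_p.\tag{2}$$

*Local optimality.* Let $B$ be the sum of $b_p$ over the pairs $p$ matched by $N$. Their heavier edges form a path collection, so $B\le\mathrm{OPT}$.

Up to the constant $-2B$, the function val is a sum of non-negative contributions of single edges. Each edge contributes its weight plus $b_p$ for every gadget vertex that it covers. By (1), the contributions of $M_O$ add up to at most $w(O)+3B\le4\,\mathrm{OPT}$.

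Consider a component of $M\triangle M_O$ that contains at least $t$ edges of $M_O$. Number these edges consecutively, and delete the residue class modulo $t$ of smallest contribution. Doing this for all such components gives a matching $M'\subseteq M_O$ with
$$\mathrm{val}(M')\ge w(M_O)-4\,\mathrm{OPT}/t .$$

Every component $K$ of $M\triangle M'$ has at most $4t+1$ edges, and there are at most $3n$ components. For a function $h$ of matchings, write
$$\Delta h=\sum_K\bigl(h(M\triangle K)-h(M)\bigr).$$
Since the local search has stopped, $\Delta\Phi\le W/t$. We also have $\Delta\mathrm{val}=\mathrm{val}(M')-\mathrm{val}(M)$.

Fix $p\in D$ and drop the index $p$. Clearly $\Delta A\le o_e-A$ and $\Delta F\le o_f-F$. Furthermore,
$$\Delta(AF)\le-AF+o_eF(1-A)+o_fA(1-F).$$
To see this, recall that $M'$ does not contain both links, and distinguish three cases.

- If $M$ contains both links, some component removes one of them, and no component increases $AF$.
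- If $M$ contains exactly one, only a component that adds the other one can increase $AF$.
- If $M$ contains neither, no component adds both.

Substituting these bounds into $\Delta\Phi\le W/t$ and using (2), we get
$$w(Z)\ge w(M_O)-\sum_{p\in D}m_p\psi_p(o)-\frac{5\,\mathrm{OPT}}t,\tag{3}$$
where
$$\psi_p(y)=AF+\lambda\Bigl(-AF+y_eF(1-A)+y_fA(1-F)+x_f(y_e-A)+x_e(y_f-F)\Bigr).$$
At $y=x$, the dependence on $M$ disappears:
$$\psi_p(x)=AF\bigl(1-\lambda(1+x_e+x_f)\bigr)+2\lambda x_ex_f=c_p .$$

*The matching.* Define
$$\Omega(y)=\sum_{e\in E}y_e\Bigl(w(e)+x_{\bar e}\bigl(w(\bar e)-w(e)\bigr)\Bigr)-\sum_pm_pc_p(1-y_{f_p}).$$
At most $1-o_{f_p}$ edges of $O$ other than $f_p$ enter $v_p$. Thus $\Omega(o)\le\omega(O)$. Since $O$ is the union of two disjoint matchings, $\omega(O)\le2\omega(N)$.

Now let
$$\Gamma(y)=w\cdot y+\sum_{e\in N}\Bigl(w(e)+y_{\bar e}\bigl(w(\bar e)-w(e)\bigr)\Bigr)-\sum_{p\in D}m_p\psi_p(y)+\tfrac12\Omega(y)-\omega(N).$$
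The first claim follows from (1), (3), and $\frac12\Omega(o)\le\omega(N)$.

At $y=x$, the two sums together equal $\omega(N)$, so they cancel against the last term. By antisymmetry,
$$\sum_ex_ex_{\bar e}\bigl(w(\bar e)-w(e)\bigr)=0 .$$
This gives the stated value of $\Gamma(x)$.

Finally, the four non-constant terms of $\Gamma$ contribute at most $W$, $W$, $2W$, and $W$ to the absolute value of any coefficient. ∎

#### 4.3.2 Paying for the Traps

We apply Fact A to the undirected weights $a_p+b_p$ and orient the resulting cycle in its better direction. This gives a tour $T$ with $w(T)\ge S(o)$, where
$$S(y)=\frac25\sum_p(a_p+b_p)(y_{e_p}+y_{f_p}).$$
Let
$$q=\frac{25}{461},\qquad\rho=\frac34(1-q)+\frac25q=\frac{337}{461}>0.73101 .$$
For the function $\Gamma$ produced by ROUND($x$), define
$$R(y)=\frac{1-q}2\,\Gamma(y)+q\,S(y)-\rho\,w\cdot y .$$
Its linear coefficients are at most $4W$ in absolute value.

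The better of $T$ and the output of ROUND($x$) has weight at least $(1-q)w(Z)/2+q\,w(T)$. By Lemma 5, this is at least
$$\rho\,w(O)+R(o)-\frac{5\,\mathrm{OPT}}{2t}.\tag{4}$$

**Lemma 6.** $R(x)\ge0$.

*Proof.* Fix a pair $p$, and write $\xi=x_{e_p}$ and $\zeta=x_{f_p}$. By Lemma 5, the pair contributes
$$\frac{2q}5\,(b_p\xi+a_p\zeta)-(1-q)\,m_p\,\frac{\xi\zeta(1-\zeta)}{2(1+\xi+\zeta)}$$
to $R(x)$. We have $a_p\ge m_p$, $b_p\ge2m_p$, and $5(1-q)/(4q)=21.8$. So it suffices to show
$$(2\xi+\zeta)(1+\xi+\zeta)\ge21.8\,\xi\zeta(1-\zeta).\tag{5}$$

The left side equals $2\xi^2+\zeta(1+\zeta)+\xi(2+3\zeta)$. By the inequality of arithmetic and geometric means, this is at least
$$\xi\bigl(h(\zeta)+2+3\zeta\bigr),\qquad\text{where }h(\zeta)=\sqrt{8\zeta(1+\zeta)}.$$
The function $h$ is concave, with $h(0)=0$, $h(\frac13)>\frac{28}{15}$, and $h(1)=4$. Hence $h(\zeta)\ge5.6\zeta$ on $[0,\frac13]$ and $h(\zeta)\ge0.8+3.2\zeta$ on $[\frac13,1]$.

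Therefore (5) follows from
$$21.8\zeta^2-13.2\zeta+2\ge0\qquad\text{and}\qquad21.8\zeta^2-15.6\zeta+2.8\ge0 .$$
These hold because the discriminants, $174.24-174.4$ and $243.36-244.16$, are negative. ∎

#### 4.3.3 Finding a Good Estimate

By (4), a round succeeds unless $R(o)$ is noticeably negative. In that case, Lemma 6 shows that $R$ separates $o$ from $x$. We exploit this by projected gradient steps, as in [11].

*Proof of Theorem 1.* Start with $x=0$ and repeat the following $32n^3t^2+1$ times.

1. Run ROUND($x$), and let $g$ be the gradient of the resulting function $R$.
2. Replace $x$ by the Euclidean projection of $x-\sigma g$ onto $X$, where $\sigma=1/(16Wn^2t)$.
3. Round every coordinate down to a multiple of $1/(64n^4t^2)$.

Output the best of $T$ and all path collections found, extended to a tour.

The set $X$ is a product of triangles, so the projection is easy to compute. The rounding keeps $x$ in $X$ and keeps its encoding length polynomial. Thus, the algorithm runs in polynomial time.

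Suppose that $R(o)<-W/t$ in some round. By Lemma 6,
$$g\cdot(x-o)=R(x)-R(o)>W/t .$$
Since $\|g\|_2^2\le16W^2n^2$, we obtain
$$\|x-\sigma g-o\|_2^2\le\|x-o\|_2^2-\frac{2\sigma W}t+16\sigma^2W^2n^2=\|x-o\|_2^2-\frac1{16n^2t^2}.$$
The projection does not increase the distance to $o\in X$. The rounding increases the squared distance by at most $2n^2/(64n^4t^2)$. So $\|x-o\|_2^2$ drops by at least $1/(32n^2t^2)$ in such a round.

Initially, $\|x-o\|_2^2<n$. Hence some round has $R(o)\ge-W/t$. By (4), the output then has weight at least
$$\Bigl(\rho\bigl(1-\tfrac1t\bigr)-\tfrac1t-\tfrac5{2t}\Bigr)\mathrm{OPT}>0.731\cdot\mathrm{OPT}.\qquad∎$$

## 5 Remarks

Our results fall short of a 3/4 approximation for general weights, and Theorem 1 covers only one objective. We also made no attempt to keep the exponents of the running times small.

Apart from errors that can be made arbitrarily small, the gap to 3/4 comes from a single term, $\sum_pm_pc_p(1-x_{f_p})$ in Lemma 5. This term vanishes on plain instances. It is caused by pairs whose two directions have different positive weights and are both used by the estimate $x$.

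We repair every trap, although many thin multigraphs with traps have valid colorings. A repair cannot always be avoided: a directed triangle together with the reverse of one of its edges has no valid coloring. Reaching 3/4 along these lines seems to require a way to exclude such small subgraphs without losing weight.
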